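# The countable symmetry groups of Cantor sets with simply connected complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garity, Repovš and Wright constructed rigid Cantor sets of genus one in $S^3$ with simply connected complement. We determine all countable groups that can replace the trivial group when no genus is prescribed. A countable group of homeomorphisms of the Cantor set is the group of orientation-preserving ambient symmetries of an embedding with simply connected complement if and only if it is a full group. Each such group is realized by continuum many inequivalent embeddings. For every AF full group, including the trivial group, the embeddings can be chosen of genus one.

## 1. Introduction

Let $K=\{0,1\}^{\mathbb N}$. The *homogeneity group* $\mathcal H(e)$ of an embedding $e:K\to S^3$ consists of those $f\in\operatorname{Homeo}(K)$ for which $he=ef$ for some homeomorphism $h$ of $S^3$. It is also the group induced on the ends of $S^3\setminus e(K)$ by the homeomorphisms of this open manifold. Requiring $h$ to preserve orientation gives a subgroup $\mathcal H^+(e)$ of index at most two. The embedding is *rigid* if $\mathcal H(e)$ is trivial.

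### Previous results

Shilepsky [S] constructed rigid Cantor sets. Garity, Repovš and Željko [GRŽ] found examples with simply connected complement and unbounded genus. Garity, Repovš and Wright [GRW] found uncountably many with simply connected complement and genus one.

Garity and Repovš asked which groups are homogeneity groups [GR1]. They realized all finitely generated abelian groups [GR2]. They later realized all finitely generated free groups, and more generally groups with suitably embedded Cayley graphs [GR3]. The complements in these examples are irreducible, hence not simply connected. In [GR2, §7] they ask whether simply connected examples exist, and whether infinitely generated groups occur. I know of no earlier realization of a nontrivial countable group with simply connected complement.

### New results

A group $G\le\operatorname{Homeo}(K)$ is *full* if it contains every homeomorphism that agrees near each point with some element of $G$.

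**Theorem A.** *For a countable group $G\le \operatorname{Homeo}(K)$ the following are equivalent.*

1. *$G$ is full.*
2. *$G=\mathcal H^+(e)$ for some embedding $e:K\to S^3$ with simply connected complement.*
3. *There are $2^{\aleph_0}$ embeddings $e:K\to S^3$, with pairwise inequivalent images and simply connected complements, such that $\mathcal H(e)=\mathcal H^+(e)=G$.*

Thus we prescribe the action, and not only the abstract group.

Suppose that the space of infinite paths in a Bratteli diagram is a Cantor set. Its *AF full group* consists of the homeomorphisms $f$ for which there is an $n$ such that, for every path $x$, the paths $x$ and $f(x)$ agree beyond level $n$. A diagram that is a tree gives the trivial group. Another example is $\bigcup_n\operatorname{Sym}(\{0,1\}^n)$, all of whose orbits are dense.

**Theorem B.** *If $G$ is an AF full group, the Cantor sets in Theorem A(3) can be chosen of genus one, with local genus exactly one at every point.*

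That is, they have defining sequences of tame solid tori, and no point has arbitrarily small tame ball neighbourhoods whose boundaries miss the Cantor set. The case $G=1$ recovers the existence theorem of [GRW]. We claim no genus bound for general $G$.

**Corollary C.** *Consider Cantor sets in $S^3$ with simply connected complement.*

1. *Thompson's group $V$, and the topological full group of any homeomorphism of $K$, occur as homogeneity groups.*
2. *Every countable group embeds in a countable homogeneity group.*
3. *Every homogeneity group either has order at most two or contains $\bigoplus_{\mathbb N}\mathbb Z/2$.*

By (3), no finitely generated abelian group of order greater than two occurs. For Cantor set complements, this answers the question in [GR2] about simply connected examples negatively.

### Method and tools

We build a pattern from Bing doubles, Whitehead doubles and parallel copies. We attach one copy of it for each element of a free group to a Cantor set of arcs, and collapse the resulting continua to points. The free group then acts by construction. To exclude other symmetries, we measure the sizes of null-homotopies in the complements of closed *subsets* of the Cantor set.

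Mixing Bing and Whitehead doubles to obtain simple connectivity is due to DeGryse and Osborne [DO]. Taking parallel copies is the ramification technique of decomposition theory [D]. Our shrinking argument combines Bing's [B] with the idea behind Eaton's mismatch theorem [E].

We use the loop theorem, the fact that a Cantor set does not locally separate a 3-manifold, and the following standard results [D, H, M].

- **Bing's shrinking criterion.** Let $q:X\to Q$ be a continuous surjection of compact metric spaces. Suppose that for each $\varepsilon>0$ some homeomorphism $h$ of $X$ satisfies $d(qh,q)<\varepsilon$ and sends every fibre of $q$ to a set of diameter $<\varepsilon$. Then $q$ is a uniform limit of homeomorphisms.
- **Disc theorem.** Two orientation-preserving locally flat embeddings of a finite disjoint union of 3-balls in a connected oriented 3-manifold without boundary differ by a compactly supported ambient isotopy.
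- Every homeomorphism between planar Cantor sets extends to the plane.
- The boundary tori of the exterior of a nonsplit link with at least two components are $\pi_1$-injective.

## 2. Fullness is necessary

**Proposition 2.1.** *If $S^3\setminus e(K)$ is simply connected, then $\mathcal H^+(e)$ is full.*

*Proof.* Identify $K$ with $C=e(K)$. We first show that for each clopen partition $C=C_1\sqcup\dots\sqcup C_n$ there are disjoint PL balls $B_i$ with $C_i\subset\operatorname{int}B_i$.

Choose a closed PL surface missing $C$, possibly disconnected, such that each complementary region meets at most one $C_i$. Compression in $S^3\setminus C$ preserves this property. By the loop theorem we can compress until all components are spheres. In each region meeting $C$, push the boundary slightly inward and drill out arcs missing $C$ to make the region a ball. Finally, join the balls belonging to the same $C_i$ by thin tubes.

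Now let $f\in\operatorname{Homeo}(C)$ agree on each $C_i$ with an orientation-preserving homeomorphism $h_i$ of $S^3$. Choose balls $B_i$ for the partition $(C_i)$ and $B_i'$ for the partition $(fC_i)$. The balls complementary to $h_i(B_i)$ and $B_i'$ both lie in the connected manifold $S^3\setminus f(C_i)$. By the disc theorem we may change $h_i$, without changing it on $C_i$, so that $h_i(B_i)=B_i'$. By the disc theorem again, the maps $h_i|B_i$ extend together to an orientation-preserving homeomorphism of $S^3$. This homeomorphism extends $f$. ∎

This proves (2)⇒(1) in Theorem A, and (3)⇒(2) is trivial.

It also proves Corollary C(3). If $\mathcal H^+(e)\neq1$, choose $g$ in it and a nonempty clopen set $U$ with $gU\cap U=\emptyset$. For each clopen $U'\subset U$, the group contains the involution equal to $g$ on $U'$, to $g^{-1}$ on $gU'$, and to the identity elsewhere. These involutions commute.

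Parts (1) and (2) of the corollary follow from Theorem A. The groups in (1) are countable and full. For (2), every countable group acts faithfully on $K$, and the smallest full group containing it is countable.

## 3. The construction

### 3.1. Labellings and threads

A *vertex* is a finite binary word $v$, with depth $|v|$ and cylinder $[v]\subset K$. Write $x|n$ for the prefix of $x\in K$ of length $n$. A *labelling* $\lambda$ gives each vertex one of the labels $\mathsf b,\mathsf w,\mathsf p$, standing for Bing, Whitehead and parallel.

Two distinct points of $K$ are *adjacent* if their longest common prefix has label $\mathsf p$. A set is *independent* if no two of its points are adjacent.

Starting at a vertex $u$, keep exactly one child of each $\mathsf p$-vertex reached, and both children of every other vertex reached. The resulting closed subset of $[u]$ is a *$u$-thread*. We also call it an *$n$-thread*, where $n=|u|$. The following facts are immediate.

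- The $u$-threads are exactly the maximal independent subsets of $[u]$.
- If $v$ extends $u$, a $u$-thread meets $[v]$ in a $v$-thread or not at all.
- If every ray has infinitely many labels $\mathsf w$, threads have no isolated points.

### 3.2. Three patterns

Fix a closed interval $J$ and concentric squares $D\supset D'\supset D_*\supset D_*'$ in the plane, each in the interior of the previous one, with $(D_*,D_*')$ homothetic to $(D,D')$. Fix disjoint squares $D_0,D_1\subset\operatorname{int}D_*'$ homothetic to $D$. All centres lie on the horizontal axis.

Put $Y=D\times J$ and $R=D'\times J$. Let $\Omega\subset\operatorname{int}Y$ be a PL ball meeting $R$ in a disc $\omega\subset\partial D'\times J$. Let $L\cong\mathbb D^2\times[0,1]$ be a tube in $\Omega$, with its ends in $\omega$, around an arc parallel into $\omega$.

Then $T=R\cup L$ is an unknotted solid torus with *base* $R$ and *handle* $L$. A *meridian* is the boundary of a cross-section $\mathbb D^2\times\{t\}$. The homotheties of the plane give copies $(Y_i,T_i,R_i,L_i)$ for $i=0,1,*$.

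The *clasp* is the following pair of arcs in $L$. The arc $\tau_0$ enters from one end, runs straight to the middle third, turns, and returns straight. The arc $\tau_1$ does the same from the other end. The two arcs hook once in the middle third.

**Lemma 3.1.** *There are PL homeomorphisms $\Phi_{\mathsf p},\Phi_{\mathsf b},\Phi_*$ of $Y$, fixed on $\partial Y$, with the following properties. The first two fix $R_0\cup R_1$ and carry $T_0\cup T_1$ into the interior of $T$ relative to $Y$. The third fixes $R_*$ and carries $T_*$ into that interior. The image handles lie in $R$, except that:*

- *each $\Phi_{\mathsf p}(L_i)$ runs straight through $L$ once;*
- *each $\Phi_{\mathsf b}(L_i)$ runs once along $\tau_i$, and outside the middle third its cross-sections in $L$ lie in cross-sections of $L$;*
- *$\Phi_*(L_*)$ runs once along each of $\tau_0$ and $\tau_1$.*

*Moreover, a meridian of $T$ is null-homotopic in $Y\setminus\Phi_*(T_*)$.*

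*Proof.* Both the clasp and a pair of straight arcs are trivial two-string tangles in the ball $L$. They are also trivial in $\Omega$, which is $L$ with a collar attached to its side. So in either case the arcs cobound disjoint discs $\delta_0,\delta_1\subset\Omega$ with arcs $a_0,a_1\subset\partial\Omega$. We may take $a_0,a_1\subset\omega$, since the rest of $\partial\Omega$ is a disc missing their endpoints.

The core of $L_i$ similarly cobounds a standard disc with an arc $s_i\subset\partial R_i$. For $i=0,1$, extend $\delta_i$ by a band in $R$ from $a_i$ to $s_i$. Choose the two bands disjoint, and otherwise missing $R_0\cup R_1$.

An isotopy fixed on $\partial Y\cup R_0\cup R_1$ carries the standard discs to the extended discs, since both pairs can be shrunk into collars of $s_0\cup s_1$. Thin and reparametrize the image handles. This gives $\Phi_{\mathsf p}$ and $\Phi_{\mathsf b}$.

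For $\Phi_*$, use the clasp and choose an arc $a\subset\omega$ with end segments $a_0,a_1$. Attach to $\delta_0\cup\delta_1$ a single band from $a$ to $s_*$, and push the middle part of $a$ slightly into the band. This gives one disc, and we proceed as before.

Enlarge $\Omega$ by a collar of $\omega$ containing the pushed segment. The new core meets this larger ball in one boundary-parallel arc, whose complement has fundamental group $\mathbb Z$. A cross-section of $L$ has intersection number zero with this arc. So its boundary is null-homotopic in that complement. ∎

Let $\Phi'_{\mathsf b}$ be constructed like $\Phi_{\mathsf b}$, with $(Y_*,T_*)$ in place of $(Y,T)$ and the same $T_0,T_1$. Extend it by the identity, and put $\Phi_{\mathsf w}=\Phi_*\Phi'_{\mathsf b}$. Thus a $\mathsf w$-step is a Bing step inside an intermediate Whitehead torus. The map $\Phi_{\mathsf w}$ also fixes $R_0\cup R_1$.

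Iterating the two homotheties gives $D_v,D_v',Y_v,T_v,R_v,L_v$ for every vertex $v$, and identifies $K$ with a subset of the horizontal axis. Given $\lambda$, let $\Phi_n$ be the copy of $\Phi_{\lambda(v)}$ on each $Y_v$ with $|v|=n$, and the identity elsewhere. Put
$$\Psi_{k,n}=\Phi_k\Phi_{k+1}\cdots\Phi_{n-1}\qquad(k\le n).$$

### 3.3. One copy for each group element

Let $\Gamma$ be a countable free group, possibly trivial, acting on $K$. Extend each free generator to a homeomorphism of $\mathbb R^2$. Composing with reflection in the axis if necessary, we obtain an orientation-preserving action on $\mathbb R^2$.

Free groups are left-orderable. Place disjoint open intervals $I_\gamma$ of total length one in $[0,1]$, according to a left order on $\Gamma$. Let $\delta\in\Gamma$ map each $I_\gamma$ affinely onto $I_{\delta\gamma}$. This extends to an action on $\mathbb R$ by increasing homeomorphisms preserving $[0,1]$. Take $J\subset I_1$.

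The product action on $\mathbb R^3$ extends to $S^3$ and permutes the disjoint *slabs* $\mathbb R^2\times\gamma J$.

Choose integers $\kappa(\gamma)\ge0$ such that, for each $\delta\in\Gamma$,
$$\max_{|v|=\kappa(\gamma)}\operatorname{diam}(\delta\gamma Y_v)\longrightarrow0\quad\text{as $\gamma$ leaves finite sets.}\tag{1}$$
To do so, enumerate $\Gamma$ and require $\operatorname{diam}(\gamma_j\gamma_iD_v)<1/i$ for $j\le i$ and $|v|=\kappa(\gamma_i)$. If $\Gamma$ is trivial, take $\kappa=0$. None of these choices depends on $\lambda$.

For $|v|\ge\kappa(\gamma)$, let $Y_{\gamma,v},T_{\gamma,v},R_{\gamma,v},L_{\gamma,v}$ be the images of $Y_v,T_v,R_v,L_v$ under $\gamma\Psi_{\kappa(\gamma),|v|}$. Note that $R_{\gamma,v}=\gamma R_v$. From now on a *torus* means one of the $T_{\gamma,v}$, and its *support* is $\gamma[v]\subset K$. Any two tori are nested or disjoint.

For $x\in K$ define
$$Z_x=(\{x\}\times[0,1])\ \cup\ \bigcup_{\gamma\in\Gamma}\ \bigcap_{v:\ x\in\gamma[v]}T_{\gamma,v}.$$
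Write $Z_E=\bigcup_{x\in E}Z_x$, $Z=Z_K$ and $\Sigma=K\times[0,1]$. The sets $Z_x$ are connected and pairwise disjoint, and $Y_{\gamma,v}$ misses $Z_x$ unless $x\in\gamma[v]$. With the product topology on labellings,
$$\{(\lambda,x,p):p\in Z_x^\lambda\}\quad\text{is closed.}\tag{2}$$
Within a fixed slab this holds because each torus depends on finitely many labels. For a sequence of points in distinct slabs it follows from (1).

Consequently the continua $Z_x$ and the points outside $Z$ form an upper semicontinuous decomposition of $S^3$. Let $q$ be its quotient map. Then $e(x)=q(Z_x)$ embeds $K$ in the quotient.

The tori containing a point $p\in Z_x\setminus\Sigma$ decrease to the part of $Z_x$ in the slab of $p$. Their bases decrease to a subarc of $\Sigma$. Each of these tori contains a neighbourhood of $p$ in $Z$. This gives the following covering principle.

**(C)** *Let $F\subset Z\setminus\Sigma$ be compact, and choose a torus containing each point of $F$. Then finitely many pairwise disjoint chosen tori cover $F$.*

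**Lemma 3.2.** *For each $\delta\in\Gamma$, some orientation-preserving homeomorphism of $S^3$ takes every $Z_x$ to $Z_{\delta x}$.*

*Proof.* Let $\chi$ be the identity off the slabs. On slab $\gamma$, let it be
$$\gamma\,\Psi_{0,\kappa(\delta\gamma)}^{-1}\,\Psi_{0,\kappa(\gamma)}\,\gamma^{-1}.$$
It is supported in the disjoint cells $\gamma Y_v$ with $|v|=\min\{\kappa(\gamma),\kappa(\delta\gamma)\}$, and it preserves each of them. Their diameters tend to zero, by (1) applied to $1$ and $\delta^{-1}$. So $\chi$ is a homeomorphism. It fixes $\Sigma$, and $\delta\chi(T_{\gamma,v})=T_{\delta\gamma,v}$ whenever both tori are defined. Hence $\delta\chi$ is the required map. ∎

## 4. Shrinking

A *push in $U$* is the end of an isotopy that starts at the identity and has compact support in the open set $U$. It preserves each component of $U$.

**Lemma 4.1.** *Suppose that all but finitely many labels are $\mathsf b$. For every open $U\supset Z$ and every $\varepsilon>0$, some push $h$ in $U$ satisfies $\operatorname{diam}h(Z_x)<\varepsilon$ for all $x$.*

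*Proof.* It suffices to prove the following claim.

> If $X_0,X_1$ are disjoint compact nowhere dense sets, there is a push $h$ in $U$ such that no $h(Z_x)$ meets both.

Indeed, choose finitely many pairs of disjoint round spheres such that every continuum of diameter at least $\varepsilon$ meets both spheres of some pair. Suppose $h$ has dealt with some of the pairs. By (2), $Z$ has a neighbourhood $U'\subset U$ such that the $h$-image of each component of $U'$ misses one sphere of each of those pairs. Apply the claim in $U'$ to the $h$-preimage of the next pair, and compose.

To prove the claim, we move $X=X_0\cup X_1$ by pushes and take the inverse at the end. Call $X_0$ red and $X_1$ blue. A set is *neutral* if it misses $X$, and *monochrome* if it misses at least one colour.

A *position* is a finite family of disjoint tori in $U$, with only labels $\mathsf b$ at and below their vertices. Each member has a positive integer *weight*, and we require that:

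- $\Sigma$ and the bases of the members are neutral, and the members cover $X\cap Z$;
- the handle of a member of weight $k$ is cut by neutral cross-sections into at most $2k-1$ monochrome segments.

If all weights are one and the supports are pairwise disjoint, then each $Z_x$ meets at most one member, and that member is monochrome. The claim then follows. We reach such a position in four steps.

*Step 1: an initial position.* Cover $\Sigma$ by disjoint boxes $D_v\times[-\eta,1+\eta]\subset U$. Since $X$ is nowhere dense, pushes in these boxes move it off $\Sigma$. By (C), cover $X\cap Z$ by disjoint deep tori in $U$ with neutral bases.

Away from its neutral ends, squeeze each handle so close to its core that no cross-section meets both colours, and apply the inverse squeeze to $X$. The red and blue parameter values along each handle are now disjoint compact subsets of $(0,1)$. So we have a position.

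*Step 2: subdivision.* Take a member with $s$ segments, and write $s=s_0+s_1$ with $s_i\ge0$. Slide $X$ along the handle so that the middle third is neutral, with $s_0$ segments on one side and $s_1$ on the other.

The handle of child $i$ starts in the neutral base, crosses $s_i$ segments, turns, and returns. It therefore has at most $2s_i-1$ monochrome segments if $s_i>0$. If $s_i=0$ it is neutral, and we discard that child.

In particular, a member of weight $k$ can be replaced by its children with weights at most $k$ and $k-1$, *in either order*.

*Step 3: making the supports disjoint.* Choose a point in the support of each member, all these points being distinct. Subdivide each member repeatedly along its chosen point, always giving the smaller weight to the other child. Stop when the descendants carrying the chosen points have pairwise disjoint supports.

Every other descendant has smaller weight than its original ancestor. So the largest sum of the weights of two members with overlapping supports has decreased. After finitely many repetitions all supports are disjoint, and the maximum weight has not increased.

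*Step 4: lowering the maximum weight.* Suppose the supports are disjoint. Let $T=T_{\gamma,v}$ be a member of maximum weight $k\ge2$, with support $P$. If its handle can be cut into at most $2k-2$ segments, Step 2 replaces it by children of weight at most $k-1$.

Otherwise there are $2k-1$ segments of alternating colours, and we may assume that the first and last are red. Together with the base, these two segments form a ball missing the blue set. By a push near this ball, preserving $T$, slide all its red points into the last segment. The base is again neutral, and the handle now has $2k-2$ segments.

This push may have put red points on $P\times[0,1]$, above or below the slab. Since the base is neutral, a vertical push supported near $P\times[0,1]$ and outside the slab moves them off the ends of these arcs. Both pushes can be supported away from the blue set, the other members and $Z_{K\setminus P}$.

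Now $\Sigma$ is neutral again. The set $(X\cap Z_P)\setminus T$ is compact, and $Z_P\setminus T$ still misses the blue set. By (C), cover $(X\cap Z_P)\setminus T$ by disjoint deep tori in $U$ that lie in other slabs, have supports in $P$, have neutral bases, and miss the blue set. Add them with weight one. Then replace $T$ by children of weight at most $k-1$.

All new supports lie in $P$, so we can treat the other members of weight $k$ in the same way. This lowers the maximum weight. Alternating Steps 3 and 4 proves the claim. ∎

Let $\lambda^*$ have only finitely many labels other than $\mathsf b$, and let $r\ge1$. Choose a push in the $1/r$-neighbourhood of $Z^{\lambda^*}$ that makes every $Z_x^{\lambda^*}$ have diameter $<1/r$. By (2) and compactness there is an integer $N(\lambda^*,r)\ge r$ with the following property: the same push makes every $Z^\lambda_x$ have diameter $<1/r$ whenever $\lambda$ agrees with $\lambda^*$ at all depths $<N(\lambda^*,r)$.

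Call $\lambda$ *admissible* if:

- every ray has infinitely many labels $\mathsf w$;
- for every $r$, $\lambda$ agrees at all depths $<N(\lambda_r,r)$ with some labelling $\lambda_r$ having only finitely many labels other than $\mathsf b$.

**Proposition 4.2.** *If $\lambda$ is admissible, then $q$ is a uniform limit of homeomorphisms.*

*Proof.* Let $h_r$ be the push chosen for $(\lambda_r,r)$. Since $\lambda_r\to\lambda$, (2) shows that $h_r$ is eventually a push in any given neighbourhood of $Z$. The Cantor set $q(Z)$ is covered by finitely many disjoint open sets of arbitrarily small diameter, and $h_r$ eventually preserves their preimages. Hence $qh_r\to q$, and Bing's criterion applies. ∎

For admissible $\lambda$ we identify the quotient with $S^3$ and put $C=e(K)$. Approximating $q$ by homeomorphisms also gives the following.

**(N)** *For open $O\subset S^3$, a loop in $q^{-1}(O)$ is null-homotopic there if and only if its image is null-homotopic in $O$.*

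## 5. Loops near the Cantor set

In this section $\lambda$ is admissible.

**Lemma 5.1.** *Let $O$ be an open ball or all of $S^3$, and let $n\in\mathbb N$. Then $\pi_1(q^{-1}(O)\setminus Z)$ is normally generated by meridians of tori $T_{\gamma,v}\subset q^{-1}(O)$ with $\lambda(v)=\mathsf w$ and $|v|\ge n$.*

*Proof.* By (N), a loop $\ell$ in $q^{-1}(O)\setminus Z$ bounds a singular disc in $q^{-1}(O)$. The arcs of $\Sigma$ that meet this disc lie in $q^{-1}(O)\setminus\ell$. Cover them by finitely many disjoint boxes $D_v\times[-\eta,1+\eta]$ in that set. Push the disc out to the boundaries of these boxes, so that it misses $\Sigma$.

By (C), cover its intersection with $Z$ by disjoint deep $\mathsf w$-tori in $q^{-1}(O)\setminus\ell$ whose bases miss the disc. Make the disc transverse to the cores of their handles and push it radially away from those cores. It then meets the interiors of these tori in finitely many cross-sections. Deleting those cross-sections proves the lemma. ∎

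By Lemma 3.1, if $\lambda(v)=\mathsf w$, then
$$\text{a meridian of $T_{\gamma,v}$ is null-homotopic in }Y_{\gamma,v}\setminus Z.\tag{3}$$
Taking $O=S^3$ in Lemma 5.1 now gives:

**Corollary 5.2.** *$S^3\setminus C$ is simply connected.*

The null-homotopy in (3) may have a large image under $q$. The next lemma gives a smaller one when part of the Cantor set is removed.

**Lemma 5.3.** *Let $E\subset K$ be closed and $|u|\ge\kappa(\gamma)$. Suppose $\gamma^{-1}E$ contains no $u$-thread. Then, for all sufficiently deep $\mathsf w$-vertices $v$ extending $u$, a meridian of $T_{\gamma,v}$ is null-homotopic in $T_{\gamma,u}\setminus Z_E$.*

*Proof.* Let $E_n$ be the union of the depth-$n$ cylinders meeting $\gamma^{-1}E$. By König's lemma there is $n>|u|$ such that $E_n$ contains no $u$-thread. Let $F$ be the union of the tori $T_{\gamma,z}$ with $|z|=n$ and $[z]\subset E_n\cap[u]$. Then $Z_E\cap Y_{\gamma,u}\subset F$.

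We prove the following by downward induction on $|z|\le n$, for $z$ extending $u$. If $E_n$ contains no $z$-thread, then a homeomorphism of $T_{\gamma,z}$, fixed on its boundary, moves $F\cap T_{\gamma,z}$ off the handle.

At depth $n$ this set is empty. At smaller depths there are three cases.

- If $\lambda(z)=\mathsf p$, the hypothesis holds for both children, and their bases miss the handle of $T_{\gamma,z}$.
- If $\lambda(z)=\mathsf b$, it holds for at least one child. After that child's handle has been cleared, a cross-section of $L_{\gamma,z}$ on that side of the clasp misses $F$. Slide $F$ away from this cross-section in both directions, into the base.
- If $\lambda(z)=\mathsf w$, the preceding argument moves $F\cap T_{\gamma,z}$ into the base of the intermediate torus, which misses $L_{\gamma,z}$.

Let $\psi$ be the resulting homeomorphism for $z=u$, extended by the identity. Let $\pi:Y_{\gamma,u}\to R_{\gamma,u}$ correspond to the horizontal radial retraction $Y\to R$. The set $\psi(F)$ lies in the base and misses its side. Hence
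$$\theta=\psi^{-1}\pi\psi:Y_{\gamma,u}\to T_{\gamma,u}$$
fixes $F$ pointwise and satisfies $\theta^{-1}(F)=F$.

Let $|v|\ge n$. If $T_{\gamma,v}\subset F$, apply $\theta$ to the null-homotopy (3). Otherwise $T_{\gamma,v}$ misses $Z_E$, and a cross-section is a null-homotopy. ∎

For closed $E\subset K$ and $y\in E$, let $\rho(E,y)$ be the infimum of the numbers $\varepsilon>0$ with this property: $e(y)$ has a neighbourhood $O$ such that every loop in $O\setminus e(E)$ is null-homotopic in $B_\varepsilon(e(y))\setminus e(E)$. This quantity detects translates of threads, uniformly.

**Proposition 5.4.**

**(a)** *For every $\gamma$ and $n$ there is $\varepsilon>0$ such that $\rho(\gamma A,y)\ge\varepsilon$ for all $n$-threads $A$ and all $y\in\gamma A$.*

**(b)** *For every $\varepsilon>0$ there are a finite set $S\subset\Gamma$ and an integer $n$ with the following property. Whenever $\rho(E,y)\ge\varepsilon$, we have $y\in\gamma A\subset E$ for some $\gamma\in S$ and some $n$-thread $A$.*

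*Proof of (a).* Passing to a subthread through $\gamma^{-1}y$, assume that $A$ is a $u$-thread with $|u|=n\ge\kappa(\gamma)$. There are only finitely many such $u$, so fix one.

Lengthen the bases of the tori in slab $\gamma$, including the intermediate tori, by vertical amounts decreasing to zero with the depth. This makes them strictly nested unknotted solid tori, without changing their intersections along rays. Let $\mu$ be a meridian of $T_{\gamma,u}$ pushed slightly outward. It is a core of the complementary solid torus, and it misses $Z$.

Keep only the tori at vertices of the thread $A$ and their intermediate tori. The region between one of them and its immediate successors is the exterior of a link. This link consists of the complementary core of the outer torus and the cores of the successors. We check that it is nonsplit.

For a $\mathsf p$-step there is one successor, and the linking number is $\pm1$.

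For the other steps, a splitting would give a ball in the outer torus that contains at least one successor core and whose boundary misses all of them. Pass to the universal cover of the outer torus. The cores lift to closed curves. Two lifts that clasp in a lifted handle have linking number $\pm1$, because apart from the clasp they lie on opposite sides of its middle third.

For $\Phi_*$, two distinct lifts of the core therefore link, so there is no such ball. For a Bing step with cores $c_0,c_1$, the same observation excludes a ball containing only one core. The linking numbers of a fixed lift of $c_0$ with all lifts of $c_1$ sum to $\operatorname{lk}(c_0,c_1)$. This is zero, since $c_0\cup c_1$ is an unlink by construction. So at least two of these numbers are nonzero, which excludes a ball containing both cores.

All these regions thus have $\pi_1$-injective boundary tori. By van Kampen's theorem, the meridian of every kept torus is essential in the complement of $\mu$ and of the part of $Z_{\gamma A}$ in slab $\gamma$. It is therefore essential in $S^3\setminus(\mu\cup Z_{\gamma A})$.

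Along the ray $\gamma^{-1}y$, the $q$-images of these meridians converge to $e(y)$. By (N), $\rho(\gamma A,y)\ge\operatorname{dist}(q(\mu),C)>0$.

*Proof of (b).* By (1), choose a finite $S$ such that $\operatorname{diam}q(Y_{\gamma,v})<\varepsilon/4$ whenever $\gamma\notin S$. By compactness, choose $n$, at least $\kappa(\gamma)$ for all $\gamma\in S$, such that $\operatorname{diam}q(T_{\gamma,v})<\varepsilon/4$ whenever $\gamma\in S$ and $|v|\ge n$.

Suppose the conclusion fails for $(E,y)$. Then, for each $\gamma\in S$, the point $\gamma^{-1}y$ has a prefix $u_\gamma$ of depth at least $n$ such that $\gamma^{-1}E$ contains no $u_\gamma$-thread. Otherwise, at each non-$\mathsf p$ vertex of depth at least $n$ on this ray, $\gamma^{-1}E$ would contain a thread starting at the child off the ray. These threads together with $\gamma^{-1}y$ would form an $n$-thread.

Let $O$ be a ball about $e(y)$ of radius $<\varepsilon/4$ with $e^{-1}(O)\subset\bigcap_{\gamma\in S}\gamma[u_\gamma]$. Any loop in $O\setminus e(E)$ can be moved off $C$. By Lemma 5.1 it is then a product of conjugates of images of meridians of arbitrarily deep $\mathsf w$-tori $T_{\gamma,v}\subset q^{-1}(O)$.

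If $\gamma\notin S$, contract such a meridian by (3). If $\gamma\in S$, then $v$ extends $u_\gamma$, and we contract it by Lemma 5.3. In both cases the image of the null-homotopy misses $e(E)$, meets $O$, and has diameter $<\varepsilon/4$. Thus $\rho(E,y)\le\varepsilon/2$. ∎

## 6. Recovering the group

Let $\lambda,\lambda'$ be admissible labellings for the same $\Gamma$, with embeddings $e,e'$. Call $f\in\operatorname{Homeo}(K)$ *ambient from $\lambda$ to $\lambda'$* if $he=e'f$ for some homeomorphism $h$ of $S^3$. Adjacency in the source of $f$ refers to $\lambda$, and adjacency in the target refers to $\lambda'$.

### 6.1. Two lemmas

We will use the following condition on a labelling. It is vacuous when $\Gamma$ is trivial.

**(L1)** If $A$ is a thread, $V\subset K$ is open, $\gamma\in\Gamma$, and $\gamma(A\cap V)$ is independent, then $\gamma$ fixes $A\cap V$ pointwise.

**Lemma 6.1.** *Suppose $\lambda$ satisfies (L1) and $f$ is ambient from $\lambda$ to $\lambda'$. There are a finite $S\subset\Gamma$ and an integer $n$ with the following property. For every independent set $I$ inside a depth-$n$ cylinder, $\gamma^{-1}f(I)$ is independent for some $\gamma\in S$.*

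*Proof.* By uniform continuity of $h$ and $h^{-1}$, a positive lower bound for either of $\rho(E,x)$ and $\rho'(fE,fx)$ gives a positive lower bound for the other, independently of $E$ and $x$.

Let $A$ be a $0$-thread and $x\in A$. Apply Proposition 5.4(a) in the source and (b) in the target. We obtain
$$f(x)\in\gamma A'\subset f(A),$$
where $\gamma$ lies in a finite set $S$ and $A'$ is an $n'$-thread of $\lambda'$. Here $S$ and $n'$ do not depend on $A$ or $x$.

Now apply (a) in the target and (b) in the source. We obtain
$$x\in\delta A''\subset f^{-1}(\gamma A')\subset A,$$
where $\delta\in\Gamma$, $A''$ is an $n$-thread of $\lambda$, and $n$ does not depend on $A$ or $x$.

By (L1), $\delta$ fixes $A''$ pointwise. Maximality of threads gives $A''=A\cap[x|n]$. Hence $\gamma^{-1}f(A\cap[x|n])\subset A'$. Every independent set lies in a $0$-thread, so the lemma follows. ∎

A *block* of size $d\ge1$ with root $u$ is the set of vertices $uz$ with $|z|<d$. We also call the cylinder $[u]$ a block. Its *parts* are the $2^d$ cylinders $[uz]$ with $|z|=d$. A *block labelling* is one in which each connected component of the set of $\mathsf p$-vertices is a block.

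For such a labelling, points in different parts of a block are adjacent. The non-adjacency graph on each part is connected, because the top vertex of the part is not labelled $\mathsf p$. The next proof is an instance of the modular decomposition of graphs.

**Lemma 6.2.** *Let $\phi:V\to V'$ be a homeomorphism between clopen subsets of $K$ that is an isomorphism of the adjacency graphs of two block labellings. Then $\phi$ takes all but finitely many blocks in $V$ onto blocks of the same size.*

*Proof.* Let $[u]\subset V$ be a block and put $M=\phi[u]$. The adjacency graph on $M$ is connected, so the longest common prefix of $M$ has label $\mathsf p$. Let $u'$ be the root of the block containing that vertex. Then $M\subset[u']$, and $M$ meets at least two parts of $[u']$. As $|u|\to\infty$ we have $|u'|\to\infty$, so we may assume $[u']\subset V'$.

Each point outside $[u]$ is adjacent to all or none of $[u]$. Hence each point of $V'\setminus M$ is adjacent to all or none of $M$.

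Suppose $M$ meets a part $P$ of $[u']$ without containing it. Then some point of $P\setminus M$ is non-adjacent to a point of $P\cap M$. But it is adjacent to the points of $M$ in other parts, a contradiction.

So $M$ is a union of parts. Comparing components of the non-adjacency graphs, we see that $\phi$ takes each part of $[u]$ onto a part of $[u']$. For deep $u$, the same argument shows that $\phi^{-1}$ takes all parts of $[u']$ onto parts of one block, which must be $[u]$. ∎

### 6.2. Choosing the labels

Let $G$ be a countable full group, and let $\Gamma$ be a countable free group mapping onto $G$. We identify elements of $\Gamma$ with their images when they act on $K$. Write $G$ as an increasing union of finite sets $G_r$ containing the identity. Fix an infinite set $\mathcal D$ of positive integers.

We choose $\lambda$ in rounds. At the start of round $r$ the labels at depths $<a_r$ are fixed, with $a_1=0$.

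Label all vertices of depth $a_r$ by $\mathsf w$. Choose a finite set $Q_r\subset K$ that meets every $g[v]$ with $g\in G_r$ and $|v|=a_r$, and whose points lie in distinct $G$-orbits. This is possible because orbits are countable. Choose $c_r>a_r$ so large that, for all such $g$ and $v$:

1. $g[v]$ is a union of depth-$c_r$ cylinders;
2. $g^{-1}[y|c_r]\cap[y'|c_r]=\emptyset$ for distinct $y,y'\in Q_r$;
3. if $g$ moves a point of $[v]$, it moves points in two different depth-$c_r$ cylinders in $[v]$.

Place a block of $\mathsf p$-vertices at each root $y|c_r$, for $y\in Q_r$. Give these blocks distinct sizes from $\mathcal D$ that have not been used before. Let $\lambda_r$ be obtained by labelling all remaining vertices $\mathsf b$.

Choose $a_{r+1}\ge N(\lambda_r,r)$, deeper than all these blocks, such that:

4. for each $g\in G_r$ and each part $P$ of these blocks, $g^{-1}P$ is a union of depth-$a_{r+1}$ cylinders.

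Fix the labels of $\lambda_r$ at depths $<a_{r+1}$, and start the next round.

The result is an admissible block labelling. Its blocks have distinct sizes, and every cylinder contains infinitely many blocks.

**Lemma 6.3.** *This labelling satisfies (L1) and the following condition.*

**(L2)** *If $g\in G$ is not the identity near $x$, then $g$ moves points $y\ne x$ that are arbitrarily close to $x$ and not adjacent to $x$.*

*Proof.* For (L1), suppose $g$ moves $x\in A\cap V$. Take $r$ so large that $g\in G_r$ and the vertex $v=x|a_r$ lies below the starting vertex of $A$, with $[v]\subset V$ and $g[v]\cap[v]=\emptyset$. Choose $y\in Q_r\cap g[v]$.

By condition 1, the set $g^{-1}[y|c_r]$ lies in $[v]$ and misses $[y|c_r]$. By condition 2, it misses the other blocks of round $r$. So each depth-$a_{r+1}$ cylinder in this set is reached from $v$ without passing a $\mathsf p$-vertex, and therefore meets $A$. By condition 4, $g(A\cap V)$ meets every part of $[y|c_r]$. It is thus not independent.

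For (L2), condition 3 gives a moved point in $[x|a_r]\setminus[x|c_r]$ for every large $r$. There are no $\mathsf p$-vertices at depths in $[a_r,c_r)$, so this point is not adjacent to $x$. ∎

### 6.3. Proof of Theorem A

It remains to prove (1)⇒(3). Let $\lambda$ be the labelling just constructed. The embedding $e$ has simply connected complement by Corollary 5.2. The homeomorphisms of Lemma 3.2 descend to the quotient, so $G\subset\mathcal H^+(e)$.

Let $\lambda'$ be constructed in the same way from a set $\mathcal D'$. Let $f$ be ambient from $\lambda$ to $\lambda'$, and take $S$ and $n$ from Lemma 6.1.

*Step 1. Every nonempty open set contains a cylinder $V$ on which some $g^{-1}f$, with $g\in S$, preserves independence.*

Inside the open set and inside one depth-$n$ cylinder, choose disjoint cylinders $V_g$, for $g\in S$, around distinct points of a thread. Points in different $V_g$ are non-adjacent. If the assertion fails, each $V_g$ contains a non-adjacent pair that $g^{-1}f$ takes to an adjacent pair. The union of these pairs is independent, contradicting Lemma 6.1.

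*Step 2. The set $\mathcal D\cap\mathcal D'$ is infinite. If $\lambda=\lambda'$, the open set*
$$O=\bigcup_{g\in S}\operatorname{int}\{x:f(x)=g(x)\}$$
*is dense.*

Take $V$ and $\phi=g^{-1}f$ from Step 1. The map $\phi^{-1}$ is ambient from $\lambda'$ to $\lambda$. Applying Step 1 to it gives a cylinder $V'\subset\phi(V)$ and $g'\in G$ such that $g'^{-1}\phi^{-1}$ preserves independence on $V'$.

Thus $g'^{-1}$ preserves independence on $\phi^{-1}V'$. Every point lies on a thread, so (L1) shows that $g'$ is the identity there. Hence $\phi:\phi^{-1}V'\to V'$ is an isomorphism of adjacency graphs.

By Lemma 6.2, $\mathcal D\cap\mathcal D'$ is infinite. If $\lambda=\lambda'$, then $\phi$ preserves all but finitely many blocks in $\phi^{-1}V'$, because their sizes are distinct. Every cylinder contains infinitely many blocks, so $\phi$ cannot move a cylinder in $\phi^{-1}V'$ off itself. Therefore $f=g$ on $\phi^{-1}V'$. This proves density.

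*Step 3. If $\lambda=\lambda'$, then $f$ agrees near every point with an element of $S$.*

Suppose this fails at $x$. For $g\in S$ put $W_g=\{y\in O:f(y)\ne g(y)\}$. This set is dense in the open set $\{f\neq g\}$, and it accumulates at $x$. We construct an independent set in $[x|n]$ containing a point $y_g\in W_g$ for every $g\in S$.

Let $N_x$ be the open set of points distinct from and non-adjacent to $x$. Let $S_0$ consist of those $g\in S$ that agree with $f$ at all points of $N_x$ sufficiently near $x$. By (L2), all elements of $S_0$ agree with each other on a neighbourhood of $x$.

For $g\notin S_0$, the set $W_g\cap N_x$ accumulates at $x$. Choose points $y_g\in W_g\cap N_x\cap[x|n]$ that branch from $x$ at distinct depths. For all $g\in S_0$, choose one common point $y_g\in\bigcap_{g'\in S_0}W_{g'}\cap[x|n]$ that branches from $x$ still deeper.

The longest common prefix of any two distinct chosen points is the vertex at which some $y_g\in N_x$ leaves $x$. So the chosen set is independent. Extend it to a thread $A\subset[x|n]$.

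By Lemma 6.1, $g^{-1}f(A)$ is independent for some $g\in S$. Since $y_g\in O$, we have $f=g'$ on a neighbourhood $V$ of $y_g$, for some $g'\in S$. Then $g^{-1}g'(A\cap V)$ is independent. By (L1), $f(y_g)=g'(y_g)=g(y_g)$, contradicting $y_g\in W_g$.

Since $G$ is full, Step 3 gives $\mathcal H(e)\subset G$. Hence $\mathcal H(e)=\mathcal H^+(e)=G$.

Finally, there are $2^{\aleph_0}$ infinite sets $\mathcal D$ with pairwise finite intersections, a device also used in [GRW]. By Step 2 they give pairwise inequivalent Cantor sets. ∎

## 7. Genus one: proof of Theorem B

In this section $\Gamma$ is trivial, so there is only one slab. The symmetries will come from the labelling itself.

**Lemma 7.1.** *If $\Gamma$ is trivial and $\lambda$ is admissible, then $C$ has genus one and local genus one at every point.*

*Proof.* The solid tori
$$\widehat T_v=T_{1,v}\cup\bigl(D_v'\times[-2^{-|v|},1+2^{-|v|}]\bigr)$$
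are strictly nested along rays and disjoint at each depth. Their boundaries miss $Z$, and $\bigcap_n\widehat T_{x|n}=Z_x$.

The pushes in Proposition 4.2 eventually preserve any given $\widehat T_v$. By Bing's criterion, $q(\widehat T_v)$ is a solid torus. It is tame because $q$ is a homeomorphism near its boundary. These images form a defining sequence for $C$.

If $e(x)$ had arbitrarily small tame ball neighbourhoods $\Delta$ with boundary missing $C$, each $\Delta\setminus C$ would be simply connected, by Corollary 5.2 and van Kampen's theorem. Then $\rho(K,x)=0$. But $x$ lies on a thread, and the essential meridians in the proof of Proposition 5.4(a) miss all of $Z$. So $\rho(K,x)>0$. ∎

Let $G$ be the AF full group of a Bratteli diagram with Cantor path space. Discard vertices lying on no infinite path. The number of continuations from any vertex to level $n$ then tends to infinity with $n$. Fix an infinite set $\mathcal D$ of positive integers.

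**The labelling.** We construct levels $0=n_1<n_2<\cdots$ and assign a binary word $u(p)$ to each path $p$ of length $n_r$, so that for each $r$ the cylinders $[u(p)]$ partition $K$. The *type* of such a path is its final segment, from level $n_{r-1}$ to level $n_r$. The empty path has its own type and is assigned the empty word.

In round $r$, give the types $t$ of paths of length $n_r$ distinct, previously unused sizes $d(t)\in\mathcal D$. For each path $p$ of type $t$, place a block of size $d(t)$ at $u(p)$, and label the vertices immediately below the block by $\mathsf w$. Let $\lambda_r$ be obtained by labelling all remaining vertices $\mathsf b$.

Choose $n_{r+1}$ so large that every such type $t$ has at least $2^{d(t)+1+N(\lambda_r,r)}$ continuations to that level. For each $t$, enlarge the complete binary tree of depth $d(t)+1+N(\lambda_r,r)$, by splitting leaves, until it has one leaf for each continuation. Fix a bijection between its leaves and these continuations.

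Attach this same tree at $u(p)$ for every $p$ of type $t$. Its leaves define the words for the next round. Fix the labels of $\lambda_r$ at all proper prefixes of those words.

In the limit we obtain an identification of the path space with $K$, and an admissible block labelling. If $p,p'$ have the same type, replacing the prefix $p$ by $p'$ corresponds to replacing $u(p)$ by $u(p')$, and this preserves all labels at and below these vertices. The embedding has simply connected complement by Corollary 5.2, and genus one by Lemma 7.1.

**Every $f\in G$ extends.** For large $r$, the map $f$ is given by a type-preserving permutation of the paths of length $n_r$, leaving their continuations unchanged.

Let $\Xi$ be the composite of the copies of $\Phi_{\lambda(v)}$ over all proper prefixes $v$ of the words $u(p)$, with deeper ones applied first. For $x\in[u(p)]$, the set $\Xi^{-1}(Z_x)$ lies in $D_{u(p)}\times[0,1]$. Up to horizontal homothety, it depends only on the remaining digits of $x$ and the labels at and below $u(p)$.

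Choose an orientation-preserving homeomorphism $\sigma$ of the plane that permutes the squares $D_{u(p)}$ by homotheties as prescribed by $f$. Then $\Xi(\sigma\times\mathrm{id})\Xi^{-1}$ takes each $Z_x$ to $Z_{f(x)}$. Hence $f\in\mathcal H^+(e)$.

**Nothing else extends.** Let $f$ be ambient between the labellings built from $\mathcal D$ and $\mathcal D'$. Since $\Gamma$ is trivial, Lemma 6.1 shows that $f$ and $f^{-1}$ preserve non-adjacency of sufficiently close points. So $f$ is an isomorphism of adjacency graphs from each sufficiently deep cylinder onto its image. By Lemma 6.2, it takes all but finitely many blocks onto blocks of the same size.

In particular, $\mathcal D\cap\mathcal D'$ is infinite. As before, this gives $2^{\aleph_0}$ inequivalent examples.

If the two labellings coincide, blocks of equal size have equal type. So for all large $r$, uniformly in $x$, the paths $x$ and $f(x)$ have the same segment between levels $n_{r-1}$ and $n_r$. Thus $f\in G$, and $\mathcal H(e)=\mathcal H^+(e)=G$. ∎
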